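\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\en}[1]{\,[#1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textit{#1.}}

\title[Dynamic Causality and Resolvable Conflict]{The Cost of Translating between Dynamic Causality and Resolvable Conflict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arbach, Karcher, Peters and Nestmann proved that Dynamic Causality Event Structures (DCESs) are incomparable with Event Structures for Resolvable Conflicts (RCESs). We determine how far apart the two classes are, by counting the events that a translation needs when it may duplicate events. Translating a DCES with $n$ events into an RCES takes $\Theta(n^2)$ events in the worst case. The converse takes, up to polynomial factors, $2^{n/3}$ events for traces and for interleaving bisimilarity, $3^{n/3}$ events for step sequences, and $2^n$ events for step bisimilarity. We also show that DCESs can be exponentially smaller than step bisimilar Extended Bundle and Dual Event Structures, and that it is NP-complete to decide whether an explicitly listed RCES behavior can be expressed by a DCES without duplication.
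\end{abstract}

\maketitle

\section{Introduction}

\noindent\textit{Motivation.}
When the prerequisites of a task change during a work-flow, a static model usually contains several copies of that task. Dynamic causality was proposed in \cite{AKPN} as a way to do without such copies. The main theorem of that paper states that DCESs are strictly more expressive than Extended Bundle and Dual Event Structures (EBESs and DESs), and incomparable with RCESs. The separating examples have three or four events. They show that some duplication is unavoidable, but leave open how much.

\head{Concurrency Model}
In an Event Structure (ES), each event occurs at most once. In a DCES, an occurrence may add or drop dependencies between other events, so the future can depend on the order of the past. In an RCES \cite{vGP}, only the set of past events matters, but a single constraint may involve arbitrarily many events. In both models, several events may occur together in one \emph{step}. Duplicates are distinct events with a common label.

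\head{Overview}
Our main result is the following table. It gives the worst-case number of events in a smallest labeled translation of a structure with $n$ events. All events are counted, including auxiliary ones that never occur. The notation $\Theta^*$ denotes upper and lower bounds that agree up to a factor polynomial in $n$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
preserved semantics & DCES into RCES & RCES into DCES\\ \hline
traces & $\Theta(n^2)$ & $\Theta^*(2^{n/3})$\\
interleaving bisimilarity & $\Theta(n^2)$ & $\Theta^*(2^{n/3})$\\
step sequences & $\Theta(n^2)$ & $\Theta^*(3^{n/3})$\\
step bisimilarity & $\Theta(n^2)$ & $\Theta^*(2^{n})$
\end{tabular}
\end{center}

\noindent
The lower bounds strengthen both directions of the incomparability theorem, and the upper bounds show that these growth rates cannot be raised. The two directions behave very differently: sensitivity to order can be removed at quadratic cost, whereas constraints on sets have exponential cost.

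\head{Example}
Suppose that any two of $a,b,c$ may occur, also simultaneously, but not all three. This is an RCES with three events. In a DCES, events that can pairwise occur in one step can all occur in one step, so duplicates are needed. We obtain the right step sequences by offering a choice between three pairs, each with its own copies. However, a copy of $a$ then already decides whether $b$ or $c$ may follow, so this translation is not a bisimulation. By the table, the freedom to decide early can save exponentially many events.

\head{Related Work}
The closest work is \cite{AKPN}, from which we also take the encodings of disjunction and disabling. Karcher and Nestmann \cite{KN} embed DCESs and RCESs into ESs with higher-order dynamics. Pinna \cite{Pin} translates both into context-dependent ESs, preserving configurations. These results place the two classes inside a third one. The merging of duplicates within a given labeled ES is studied in \cite{ABG,BR}. We know of no earlier bounds on the size of translations between DCESs and RCESs.

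Our proofs use Shannon's counting argument \cite{Sha}, the fooling-set method \cite{Bir}, and Behrend's sphere construction \cite{Beh} in the graph form due to Ruzsa and Szemer\'edi \cite{RS}. Our NP-completeness result is akin to those for the synthesis of Boolean Petri nets from transition systems \cite{TR}.

\head{Structure}
In \S\ref{sec:pre}, we recall the two models, and in \S\ref{sec:sem} we define the cost of a translation. The two columns of the table are proved in \S\ref{sec:rc} and \S\ref{sec:dc}. In \S\ref{sec:bundle}, we compare DCESs with EBESs and DESs. In \S\ref{sec:np}, we consider translations without duplication. Two technical lemmata are proved in the Appendix.

\section{Technical Preliminaries}\label{sec:pre}

All structures are finite. A \emph{step} is a nonempty set of events. We write $[n]=\{1,\dots,n\}$.

\subsection{Event Structures for Resolvable Conflicts}

\begin{defi}[\cite{vGP,AKPN}]
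An \emph{RCES} is a pair $\rho=(V,\vdash)$ with ${\vdash}\subseteq 2^V\times 2^V$. A set $X$ \emph{supports} $Y$ if for every $Z\subseteq Y$ there is $W\subseteq X$ with $W\vdash Z$. There is a transition $X\mapsto Y$, with step $Y\setminus X$, if $X\subsetneq Y$ and $X$ supports $Y$. The states, or \emph{configurations}, are the sets reachable from the initial state $\emptyset$.
\end{defi}

We write $X\en{S}$ if $X\cap S=\emptyset$ and $X\mapsto X\cup S$. Support is preserved when $X$ grows or $Y$ shrinks. Hence transitions are \emph{dense}: if $X\mapsto Y$ and $X\subseteq X'\subsetneq Y'\subseteq Y$, then $X'\mapsto Y'$.

\subsection{Dynamic Causality Event Structures}

\begin{defi}[\cite{AKPN}]\label{def:dces}
A \emph{DCES} consists of a set $E$ of events, a set $P_0\subseteq E^2$ of initial dependencies and, for every $(c,t)\in E^2$, two disjoint subsets of $E\setminus\{c,t\}$, the \emph{adders} and the \emph{droppers} of $(c,t)$.\footnote{We read the fifth condition in the definition of \cite{AKPN} as it is explained and used there: no single event both adds and drops the same pair.} A pair with droppers but no adders must be in $P_0$, and a pair with adders but no droppers must not.

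A state is a pair $q=(X,P)$ with $X\subseteq E$ and $P\subseteq E^2$. The pairs in $P$ are \emph{present}. The initial state is $q_0=(\emptyset,P_0)$. A step $S\subseteq E\setminus X$ is \emph{enabled} at $q$ if for all $(c,t)$:
\begin{itemize}
\item[(D1)] if $t\in S$ and $(c,t)\in P$, then $c\in X$;
\item[(D2)] if $S$ contains $t$ and an adder of $(c,t)$, then $c\in X$;
\item[(D3)] if $S$ contains an adder and a dropper of $(c,t)$, then $c\in X$ or $t\in X$.
\end{itemize}
It leads to $qS=(X\cup S,P')$, where $P'$ arises from $P$ by removing the pairs with a dropper in $S$ and then inserting those with an adder in $S$.
\end{defi}

For a singleton step, (D2) and (D3) always hold. We use three devices from \cite{AKPN}.
\begin{itemize}
\item An event $g$ is made \emph{impossible} by an initial pair $(g,g)$ without droppers.
\item An event $a$ \emph{disables} $t\neq a$ if $a$ adds $(t,t)$ and this pair has no droppers. Then $t$ occurs neither after $a$ nor together with $a$.
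\item A \emph{clause} for $t$ is a set $D$ of events with $t\notin D$, one of which has to precede $t$. It is imposed by an initial pair $(g,t)$, where $g$ is impossible and the droppers are the members of $D$. Different targets $t$ may use the same $g$.
\end{itemize}

\section{Semantics of Labeled Event Structures}\label{sec:sem}

\subsection{Equivalences and Costs}

A \emph{labeled} ES has a map $\lambda$ from events to labels, and a step is observed as the multiset of its labels. In an unlabeled ES, $\lambda$ is the identity. We use four standard equivalences (see \cite{vGG}).

Two ESs are \emph{step sequence equivalent} (st) if the same sequences of observations are possible from their initial states. They are \emph{step bisimilar} (sb) if there is a relation between their states that contains the initial pair and in which every step from either of two related states is matched by an equally observed step from the other, leading to related states. Allowing only singleton steps gives \emph{trace equivalence} (it) and \emph{interleaving bisimilarity} (ib).

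Of these four, sb is the finest and trace equivalence is the coarsest. The transition equivalence of \cite{AKPN} implies sb, and the transition sequence equivalence of \cite{AKPN} is st for unlabeled DCESs.

\begin{defi}
Let $\approx$ be one of the four equivalences. Then $\rc_\approx(n)$ is the least $N$ such that every unlabeled DCES with $n$ events is $\approx$-equivalent to a labeled RCES with at most $N$ events. Exchanging the two classes defines $\dc_\approx(n)$.
\end{defi}

\subsection{Steps in DCESs}

Two states $(X,P)$ and $(X,P')$ are \emph{similar} if $P$ and $P'$ agree on $(E\setminus X)^2$. The following facts are proved in the Appendix.

\begin{lem}\label{lem:split}
In every DCES:
\begin{enumerate}
\item Nonempty subsets of enabled steps are enabled.
\item Similar states enable the same steps, and each such step leads them to similar states.
\item If $S,T$ are disjoint steps and $S\cup T$ is enabled at $q$, then $T$ is enabled at $qS$, and $(qS)T$ is similar to $q(S\cup T)$.
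\end{enumerate}
\end{lem}

Inside a single step, the enabling of an event is closed under unions.

\begin{lem}\label{lem:union}
Let $A,B$ be steps such that $A\cup B$ is enabled at $q_0$. If $\{t\}$ is enabled at $q_0A$ and at $q_0B$, then it is enabled at $q_0(A\cup B)$.
\end{lem}

\begin{proof}
We have $t\notin A\cup B$. Suppose that $(c,t)$ is present at $q_0(A\cup B)$ with $c\notin A\cup B$. If $A$ or $B$ contains an adder of $(c,t)$, the pair is present at $q_0A$ or $q_0B$, respectively. Otherwise it is initial and has no dropper in $A\cup B$, so it is present at $q_0A$. Both cases contradict (D1).
\end{proof}

\section{From DCESs to RCESs}\label{sec:rc}

An RCES can remember the order of the past if each event records the number of its step. Some care is needed, because density forces additional transitions.

\begin{lem}\label{lem:rcup}
$\rc_{\rm sb}(n)\le n^2$.
\end{lem}

\begin{proof}
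Take a DCES with event set $E$ of size $n$. For a step sequence $\sigma=S_1\cdots S_r$, let $q_\sigma$ be the state it reaches, and let $\code(\sigma)=\bigcup_i S_i\times\{i\}$. Define an RCES on $E\times[n]$, labeled by the first component, by
\[
\code(\tau)\vdash Z\quad\text{for all step sequences $\tau T$ and all } Z\subseteq\code(\tau T).
\]
Relate $\code(\sigma)$ to every state $q$ similar to $q_\sigma$. We check that this is a step bisimulation. By Lemma~\ref{lem:split}(2), it suffices to consider $q=q_\sigma$.

A step $T$ at $q_\sigma$ is matched by $\code(\sigma)\mapsto\code(\sigma T)$. Conversely, let $\code(\sigma)\mapsto Y$. Taking $Z=Y$ in the definition of support gives a step sequence $\tau T$ with
\[
\code(\tau)\subseteq\code(\sigma)\subsetneq Y\subseteq\code(\tau T).
\]
Thus $Y=\code(\tau T')$ for a nonempty $T'\subseteq T$, and $\tau T'$ is a step sequence by Lemma~\ref{lem:split}(1). If $\sigma=\tau$, the step $T'$ matches the transition. Otherwise $\sigma=\tau S$ with $S\subsetneq T'$, and $T'\setminus S$ matches it by Lemma~\ref{lem:split}(3).
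\end{proof}

A quadratic number of events is necessary, even for traces.

\begin{lem}\label{lem:rclow}
$\rc_{\rm it}(n)\ge\lfloor n/3\rfloor^2/3$.
\end{lem}

\begin{proof}
Let $m=\lfloor n/3\rfloor\geq 1$. Take events $x_i,c_i,t_i$ for $i\in[m]$, and $n-3m$ further unconstrained events. There are no initial dependencies. For $i\ne j$, let $x_i$ add and $x_j$ drop $(c_i,t_j)$. For a permutation $\pi$ of $[m]$, put
\[
u_\pi=x_{\pi(1)}\cdots x_{\pi(m)},\qquad
v_\pi=t_{\pi(m)}c_{\pi(m)}\cdots t_{\pi(1)}c_{\pi(1)}.
\]
After $u_\pi$, the pair $(c_i,t_j)$ is present iff $x_i$ came after $x_j$. Hence $u_\pi v_\pi$ is a trace. If $\pi\neq\pi'$, some $x_i$ follows some $x_j$ in $u_\pi$ but precedes it in $u_{\pi'}$. Then $t_j$ precedes $c_i$ in $v_{\pi'}$, so $u_\pi v_{\pi'}$ is not a trace.

In a trace equivalent labeled RCES, choose a run for each $u_\pi v_\pi$, and let $C_\pi$ be its configuration after $u_\pi$. The $C_\pi$ are distinct, since $C_\pi=C_{\pi'}$ yields a run for $u_\pi v_{\pi'}$. Each $C_\pi$ consists of one copy of each $x_i$. If $x_i$ has $N_i$ copies, then $\prod_i N_i\ge m!$, and therefore
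\[
\sum_i N_i\ \ge\ m\,(m!)^{1/m}\ \ge\ m^2/3. \qedhere
\]
\end{proof}

This proof uses only that the state of an RCES is its set of past events. So the bound also holds for translations into the context-dependent ESs of \cite{Pin}.

\begin{thm}
For each of the four equivalences, $\rc_\approx(n)=\Theta(n^2)$.
\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:rcup} and~\ref{lem:rclow}.
\end{proof}

\section{From RCESs to DCESs}\label{sec:dc}

In this section, $V$ is a set of $n\ge3$ events. In the upper bounds, $\rho=(V,\vdash)$ is the RCES to be translated, and impossible events get arbitrary labels.

\subsection{Step Bisimilarity}

The lower bound needs no causality at all. It generalizes the example of the Introduction.

\begin{lem}\label{lem:sblow}
Let $k=\lfloor(n-1)/2\rfloor$ and $t\in V$. There is an RCES on $V$ such that every step bisimilar labeled DCES has at least $\binom{n-1}{k}$ events labeled $t$.
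\end{lem}

\begin{proof}
Let $K=V\setminus\{t\}$. The enablings are $\emptyset\vdash Z$ for all $Z$ with $Z\subseteq K$ or $|Z|\le k+1$. Then $K$ is an initial step, and for $X\subseteq K$ we have $X\en{\{t\}}$ iff $|X|\le k$.

A step bisimilar DCES has an initial step $K'$ that $\lambda$ maps bijectively onto $K$. Every nonempty $A\subseteq K'$ is an initial step as well, and can only be matched by $\lambda(A)$. Hence a copy of $t$ is enabled at $q_0A$ iff $|A|\le k$. Choose such a copy for each $A$ of size $k$. If two distinct sets $A,B$ received the same copy, it would be enabled at $q_0(A\cup B)$ by Lemma~\ref{lem:union}, although $|A\cup B|>k$.
\end{proof}

For the upper bound, each copy names a configuration that it is heading for.

\begin{lem}\label{lem:sbup}
$\dc_{\rm sb}(n)\le(n+2)2^{n-1}$.
\end{lem}

\begin{proof}
Take \emph{copies} $(Z,e)$ with label $e$ for $e\in Z\subseteq V$, and impossible events $g_Y$ for $Y\subseteq V$. These are $n2^{n-1}+2^n$ events. We impose the following constraints.
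\begin{enumerate}
\item The copy $(Z,e)$ is disabled by every other copy whose label is not in $Z\setminus\{e\}$.
\item For each $Y$ that does not support $Z$, the copy $(Z,e)$ has the clause, imposed through $g_Y$, that consists of all other copies with label outside $Y$.
\item For $Z\neq\emptyset$, the pair $(g_Z,g_\emptyset)$ is initially absent. It is added by the copies with first component $Z$, and dropped by all other copies.
\end{enumerate}
Consider a reachable state, and let $X$ be the set of labels of its past events. By (1) and (2), the singleton $\{(Z,e)\}$ is enabled iff $X\subseteq Z\setminus\{e\}$ and $X$ is contained in no set that fails to support $Z$. As support is monotone, this means that $e\notin X$ and $X\mapsto Z$.

By (3), condition (D3) says that all copies in a step have the same $Z$. Condition (D2) then says that their labels are distinct. So the enabled steps are exactly the sets $\{Z\}\times S$ with $X\mapsto Z$ and $\emptyset\ne S\subseteq Z\setminus X$. By density, their observations are exactly the $S$ with $X\en S$. Relating each reachable state to its $X$ is therefore a step bisimulation.
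\end{proof}

\begin{thm}
$\dc_{\rm sb}(n)$ is $\Omega(2^n/\sqrt n)$ and $O(n2^n)$.
\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:sblow} and~\ref{lem:sbup}.
\end{proof}

\subsection{Counting Behaviors}

For the other three equivalences, the lower bounds come from counting.

\begin{lem}\label{lem:count}
$\dc_{\rm it}(n)=\Omega(2^{n/3})$ and $\dc_{\rm st}(n)=\Omega(3^{n/3}/n^{1/3})$.
\end{lem}

\begin{proof}
Fix $k,s\ge1$ with $k+s\le n$. Let $\mathcal P$ be the set of pairs $(X,S)$ of disjoint subsets of $V$ with $|X|=k$ and $|S|=s$. For $\mathcal F\subseteq\mathcal P$, define an RCES by
\[
\emptyset\vdash Z\ \text{ for } |Z|\le k,\qquad
X\vdash Z\ \text{ for }(X,S)\in\mathcal F\text{ and }Z\subseteq X\cup S.
\]
Every $k$-set is reachable, both in one step and by singleton steps in any order. For $(X,S)\in\mathcal P$, we have $X\en S$ iff $(X,S)\in\mathcal F$. So these $2^{|\mathcal P|}$ RCESs have pairwise different step sequences, and for $s=1$ pairwise different traces.

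We may assume that their translations have all labels in $V$. For $N\ge n$, there are, up to isomorphism, at most $(N+1)n^N2^{N^2+2N^3}=2^{O(N^3)}$ such DCESs with at most $N$ events. Every translation has at least $n$ events, so one of them needs $\Omega(|\mathcal P|^{1/3})$ events. Finally, $|\mathcal P|=\Omega(2^n)$ for $k=\lfloor n/2\rfloor$ and $s=1$, and $|\mathcal P|=\Omega(3^n/n)$ for $k=s=\lfloor n/3\rfloor$.
\end{proof}

\subsection{Schemes}

To meet these bounds, a translation with $N$ events has to store nearly $N^3$ bits. We describe such translations in an auxiliary format, where a run consists of rounds and each round inspects the earlier ones.

\begin{defi}
A \emph{scheme} has a finite set $Q$ of \emph{tokens}. Each token has
\begin{itemize}
\item a label in $V$;
\item a \emph{window} $\{k+1,\dots,k+s\}\subseteq[n]$, where $k$ is called its \emph{base};
\item a \emph{position} in its window;
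\item a set of \emph{clauses}, each a set of tokens with positions at most $k$.
\end{itemize}
The scheme also has a symmetric \emph{compatibility} relation, which relates only tokens with equal windows, different positions and different labels.

A \emph{round} is a nonempty set of pairwise compatible tokens. It is \emph{complete} if it fills its window. A \emph{play} is a sequence $R_1\cdots R_r$ of rounds, all but possibly the last complete, with the following property for each $i$: if $H=R_1\cup\dots\cup R_{i-1}$ is the \emph{history} of $R_i$, then the tokens of $R_i$ have base $|H|$, and $H$ meets all their clauses.

A nonempty set $S$ of unused tokens \emph{extends} a play if appending $S$ as a new round, or merging $S$ into the last round, gives a play. This defines a system of steps between plays, starting at the empty play.
\end{defi}

\begin{lem}\label{lem:scheme}
If every token has at most $M$ clauses, then the system of plays is step bisimilar to a labeled DCES with $|Q|+M+n$ events.
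\end{lem}

\begin{proof}
The events are the tokens and $M+n$ impossible events. On a token of base $k$ we impose its own clauses and, for each $i\in[k]$, the \emph{filling clause} consisting of all tokens of position $i$. Two distinct tokens \emph{clash} if their windows intersect and they are not compatible. Clashing tokens disable each other. Thus, after a set $C$ of tokens has occurred, a step $S\subseteq Q\setminus C$ is enabled iff $C$ meets all clauses imposed on members of $S$, and no member of $S$ clashes with a member of $C\cup S$.

Let $C$ be the union of a play $R_1\cdots R_r$, whose windows partition $[m]$, say. It suffices to show that $S$ is enabled iff it extends the play. An extension clearly satisfies the two conditions. Conversely, let $S$ be enabled, and let $t\in S$ have base $k$.
\begin{itemize}
\item If $k<m$, the window of $t$ meets that of some $R_i$, so $t$ is compatible with all of $R_i$. Then $R_i$ has the same window as $t$ and is incomplete. In particular, $i=r$.
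\item If $k\ge m$, the filling clauses force $k=m$ and all rounds to be complete.
\end{itemize}
Hence all members of $S$ fall under the same case and have the same base. Their windows intersect, so they are pairwise compatible. Their clauses involve only positions up to that base, and so are met by the history. Thus $S$ extends the play.
\end{proof}

A history $H$ for base $k$ has exactly one token $h_i$ at each position $i\in[k]$. A clause is then any disjunction of conditions on individual tokens $h_i$, where the empty clause expresses falsity. Fix partitions $V=U\uplus U'=V_1\uplus V_2\uplus V_3$, with $|U|,|U'|\le\lceil n/2\rceil$ and $|V_j|\le\lceil n/3\rceil$.

\begin{lem}\label{lem:tests}
Let $i,j\in[k]$. A token of base $k$ can require:
\begin{itemize}
\item[(T1)] any relation between $h_i$ and $h_j$, with at most $|Q|$ clauses;
\item[(T2)] $\lambda(H)\cap W=F$, where $W\subseteq V$ is fixed and $F\subseteq W$ is fixed or a function of $h_i$, with at most $n(n+1)$ clauses;
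\item[(T3)] any property of $\lambda(H)$, with at most $2^{|U'|}$ clauses, provided that $\lambda$ is injective on $H$ and $\lambda(H)\cap U=F(h_i)$ for a given function $F$.
\end{itemize}
For fixed $F$, (T2) also applies when $k=0$.
\end{lem}

\begin{proof}
(T1) For each token $u$, take the clause ``$h_j\neq u$, or $(h_i,u)$ is in the relation''.

(T2) For each $v\in W$, take ``$v\notin F$, or some $h_l$ has label $v$'' and, for each $l\in[k]$, ``$v\in F$, or $\lambda(h_l)\ne v$''. Clauses that are trivially true are omitted.

(T3) For each $Y\subseteq U'$, take ``some $h_l$ has a label in $U'\setminus Y$, or $|F(h_i)|+|Y|\ne k$, or $F(h_i)\cup Y$ has the property''. The first two alternatives both fail exactly when $Y=\lambda(H)\cap U'$.
\end{proof}

\subsection{Interleaving Semantics}

Here, consecutive tokens take turns in remembering one third of the configuration.

\begin{lem}\label{lem:ibup}
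$\dc_{\rm ib}(n)=O(n^22^{n/3})$.
\end{lem}

\begin{proof}
Read the indices of $V_j$ modulo $3$. The tokens are the triples $(k,e,F)$ with $0\le k<n$, $e\in V$ and $F\subseteq V_k$. Such a token has label $e$ and window $\{k+1\}$, so all rounds are singletons. By (T2), it requires $\lambda(H)\cap V_k=F$. Write $F(h)$ for the third component of a token $h$. In a play, for $k\ge2$, it follows that
\[
\lambda(H)=F\cup F(h_k)\cup F(h_{k-1})\cup\{\lambda(h_k),\lambda(h_{k-1})\}.
\]
So the token can also require $\lambda(H)\en{\{e\}}$ by (T1). For $k\le1$, this requirement takes at most one clause.

A play with label set $X$ can now be extended by a token labeled $e$ iff $X\en{\{e\}}$. Hence relating plays to their label sets is an interleaving bisimulation. As $|Q|\le n^22^{\lceil n/3\rceil}$ and $M\le|Q|+n(n+1)$, Lemma~\ref{lem:scheme} gives the bound.
\end{proof}

\begin{thm}
Both $\dc_{\rm it}(n)$ and $\dc_{\rm ib}(n)$ are $\Omega(2^{n/3})$ and $O(n^22^{n/3})$.
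\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:count} and~\ref{lem:ibup}.
\end{proof}

\subsection{Step Sequences}

There are $3^n$ pairs $(X,S)$ of disjoint sets. To test $X\en S$, a token will hold one third of the pair, and read the other two thirds from earlier tokens that have guessed them. At the start of a run, no such tokens exist. There we distribute $S$ among the tokens of the round itself, so that pairwise agreement forces global agreement. The next lemma, proved in the Appendix by Behrend's method, makes this possible.

\begin{lem}\label{lem:shares}
There are a set $\Sigma$ of size $2^{n/2+o(n)}$ and maps $\sh_r:2^V\to\Sigma$, for $r\in[n]$, with the following property. Let $I\subseteq[n]$ and $z_r\in\Sigma$ for $r\in I$. Suppose that for all $r<r'$ in $I$, a set $S_{rr'}$ satisfies $\sh_r(S_{rr'})=z_r$ and $\sh_{r'}(S_{rr'})=z_{r'}$. Then all the sets $S_{rr'}$ are equal.
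\end{lem}

Within our size bound, one token cannot hold a third of the current pair as well as a third of a later pair. We therefore reserve the first three tokens of each round for guessing.

\begin{lem}\label{lem:stup}
$\dc_{\rm st}(n)=O(n^{10}3^{n/3})$.
\end{lem}

\begin{proof}
\emph{Tokens.}
A \emph{header} consists of a window $\{k+1,\dots,k+s\}$, a set $L\subseteq V$ of size $\min(s,3)$, and
\begin{itemize}
\item if $k\le2$ (an \emph{early} header), a set $X\subseteq V$ with $|X|=k$ and $X\en L$;
\item if $k\ge3$ (a \emph{late} header), three \emph{pointers} $i_1,i_2,i_3\in[k]$.
\end{itemize}
A token consists of a header, a \emph{rank} $r\in[s]$, a label, and a payload. Its position is $k+r$. It is \emph{light} if $r\le3$, and \emph{heavy} otherwise.

A light token has its label in $L$, and its payload is an arbitrary \emph{record}. A record of kind $1$ is a subset of $U$. A record of kind $j\in\{2,3\}$ is a pair of disjoint subsets of $V_j$. Reading a record of some kind from a token that has none of that kind yields $\emptyset$ or $(\emptyset,\emptyset)$, respectively.

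Two tokens are compatible if they have the same header, different ranks and different labels and, when both are heavy, satisfy the extra condition given below.

\emph{Early headers.}
Every token requires $\lambda(H)=X$ by (T2). A heavy token $t$ of rank $r$ has a payload $z\in\Sigma$. A set $S$ \emph{fits} $t$ if
\[
X\en S,\qquad L\cup\{\lambda(t)\}\subseteq S,\qquad \sh_r(S)=z.
\]
We keep only the heavy tokens that some set fits. The extra condition on two heavy tokens is that some set fits both.

\emph{Late headers.}
A light token reads a record $F$ of kind $1$ from $h_{i_1}$. It requires $\lambda(H)\cap U=F$ by (T2), and $\lambda(H)\en L$ by (T3).

A heavy token $t$ has as payload a pair $(X^1,S^1)$ of disjoint subsets of $V_1$. The extra condition on two heavy tokens is that their payloads are equal. For $j=2,3$, the token $t$ reads a record $(X^j,S^j)$ of kind $j$ from $h_{i_j}$. By (T2), it requires $\lambda(H)\cap V_j=X^j$ for $j=1,2,3$. By (T1), applied to $h_{i_2}$ and $h_{i_3}$, it requires
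\[
(X^1\cup X^2\cup X^3)\en S\quad\text{and}\quad L\cup\{\lambda(t)\}\subseteq S,
\qquad\text{where } S=S^1\cup S^2\cup S^3.
\]

\emph{Soundness.}
Let $R$ be a round of a play, complete or not, and suppose that $\lambda$ is injective on its history $H$. We claim that $\lambda(R)\subseteq S$ for some $S$ with $\lambda(H)\en S$.
\begin{itemize}
\item If $R$ has no heavy token, take $S=L$.
\item If $R$ has heavy tokens and an early header, one set $S$ fits them all. This holds by construction if there is only one, and by Lemma~\ref{lem:shares} otherwise.
\item If $R$ has heavy tokens and a late header, they have equal payloads and pointers. So they all test the same set $S$.
\end{itemize}
In the last two cases, $S$ contains $L$, and hence also the labels of the light tokens. This proves the claim.

By density, $\lambda(H)\en{\lambda(R)}$. In particular, $\lambda$ is injective on $H\cup R$, so by induction the claim applies to all rounds. By density again, every extension of a play, including one that enlarges the last round, is mapped by $\lambda$ to a transition of $\rho$.

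\emph{Completeness.}
Take a step sequence of $\rho$ and order each step arbitrarily. We turn each step into a complete round. This determines windows, ranks and labels. For a step $S$ taken at configuration $X$, let $L$ consist of its first $\min(|S|,3)$ elements, so that $X\en L$ by density. If $|X|\le2$, put $X$ into the header and give the heavy token of rank $r$ the payload $\sh_r(S)$. Otherwise, give the heavy tokens the payload $(X\cap V_1,S\cap V_1)$.

It remains to choose pointers and records. Number the light tokens of the whole sequence $1,2,\dots$ by increasing position. Consider a late round, for the pair $(X,S)$, whose light tokens have numbers $b+1,\dots,b+|L|$. Every earlier round is entirely light or has three light tokens. Since $|X|\ge3$, we get $b\ge3$. For $j\le|L|$, let $i_j$ be the position of light token number $b+j-3$, which lies in an earlier round. Give that token the record
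\[
X\cap U\ \text{ if } j=1,\qquad (X\cap V_j,\,S\cap V_j)\ \text{ if } j\in\{2,3\}.
\]
No token is given two records, because token number $a$ is given one only on behalf of token number $a+3$. Choose the remaining records and pointers arbitrarily. A round with heavy tokens has $|L|=3$, so every pointer that is read has been set as above. All requirements hold, and we have a play with the given labels.

\emph{Size.}
There are $O(n^8)$ headers and at most $n^2$ choices of rank and label. Since $2^{1/2}<3^{1/3}$, there are $O(3^{n/3})$ payloads. Thus $|Q|=O(n^{10}3^{n/3})$ and $M\le|Q|+2^{\lceil n/2\rceil}+3n(n+1)$. Now apply Lemma~\ref{lem:scheme}.
\end{proof}

\begin{thm}
$\dc_{\rm st}(n)$ is $\Omega(3^{n/3}/n^{1/3})$ and $O(n^{10}3^{n/3})$.
\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:count} and~\ref{lem:stup}.
\end{proof}

\section{DCESs versus EBESs and DESs}\label{sec:bundle}

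The strict inclusions of \cite{AKPN} can be quantified too. In an EBES or DES, every event has a fixed family of sets of events, its \emph{bundles}, and there is a fixed disabling relation, which for a DES is the symmetric conflict. An event $e\notin X$ is enabled at $X$ if $X$ meets all its bundles and no member of $X$ disables it. A step consists of enabled events none of which disables another. These are the steps obtained from the embeddings into DCESs in \cite{AKPN}.

\begin{thm}\label{thm:bundle}
For every $m\ge1$, there is a DCES with $2m+1$ events such that every step bisimilar labeled EBES or DES has at least $2^m$ events.
\end{thm}

\begin{proof}
Take an event $t$ and the events of $K=\{a_i,b_i\mid i\in[m]\}$, without initial dependencies. Let $a_i$ add $(b_i,t)$, and let $b_i$ add $(a_i,t)$. Then $K$ is an initial step. After $X\subseteq K$, the event $t$ is enabled iff $X$ is a union of pairs $\{a_i,b_i\}$.

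A step bisimilar EBES or DES has an initial step labeled $K$, which we identify with $K$. Its nonempty subsets are initial steps too. So a copy of $t$ is enabled at $X\subseteq K$ iff $X$ is one of these $2^m$ unions. Suppose that one copy is enabled at two distinct unions $A$ and $B$, say with $a_i\in B\setminus A$. Then $A$ meets its bundles, and no member of $A\cup B$ disables it. So it is enabled at $A\cup\{a_i\}$, which is not such a union. Hence there are at least $2^m$ copies of $t$.
\end{proof}

\section{Translations without Duplication}\label{sec:np}

Finally, we ask which behaviors need no duplicates. As in \cite{AKPN}, additional impossible events are allowed. The \emph{realization problem} asks whether a finite set $\mathcal B$ of sequences of pairwise disjoint steps, given as a list, is the set of step sequences of an unlabeled DCES.

\begin{lem}\label{lem:np}
The realization problem is in NP.
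\end{lem}

\begin{proof}
First check that $\mathcal B$ is nonempty and prefix-closed. Let $V$ be its set of events. Call $\sigma S\notin\mathcal B$ \emph{critical} if $\sigma\in\mathcal B$, the step $S\subseteq V$ avoids the events of $\sigma$, and either $|S|=1$ or $\sigma(S\setminus\{e\})\in\mathcal B$ for some $e\in S$. There are at most $2|\mathcal B||V|$ critical sequences.

Consider a DCES in which only events of $V$ can occur. By Lemma~\ref{lem:split}(1), a shortest step sequence outside $\mathcal B$, chosen with minimal last step, is critical. So this DCES realizes $\mathcal B$ iff it admits all of $\mathcal B$ and no critical sequence. This can be checked in polynomial time.

Now take any realization. For each critical sequence, select a pair $(c,t)$ at which its last step violates (D1), (D2) or (D3). Restrict the DCES to $V$ and the events of the selected pairs. To restore the two conditions on $P_0$ in Definition~\ref{def:dces}, introduce one new event that adds, and one that drops, every pair of retained events. Finally, introduce an event $g$ and an unmodified initial pair $(g,e)$ for every $e\notin V$, including $g$. Then visibly only events of $V$ can occur. The result has polynomial size, admits $\mathcal B$, and refuses all critical sequences. It serves as a certificate.
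\end{proof}

Hardness arises because an event that can occur provides only one pair $(c,t)$ for each target $t$, and this pair may be needed for incompatible purposes.

\begin{lem}\label{lem:hard}
The realization problem is NP-hard, even if $\mathcal B$ is the set of step sequences of an RCES.
\end{lem}

\begin{proof}
We reduce from graph $3$-colorability. Take events $t,c_1,c_2,c_3$, and $a_v,x_v$ for each vertex $v$. A vertex $v$ with neighbors $u_1,\dots,u_d$ gets five \emph{branches}:
\[
\alpha_v=a_vx_v,\qquad \beta_v=\beta'_v=c_1c_2c_3a_v,\qquad
\gamma_v=x_v,\qquad \nu_v=a_vx_{u_1}\cdots x_{u_d}.
\]
Each branch has a fresh event as its \emph{marker}, with different markers for $\beta_v$ and $\beta'_v$. All steps of $\mathcal B$ are singletons. Its words are the empty word, $t$, and all $\mu w$ and $\mu wt$ where $\mu$ is a marker and $w$ is a prefix of its branch, with two exceptions. We omit $\mu wt$ if the branch is $\alpha_v$ and $w=a_v$, and if the branch is $\nu_v$ and $w$ is nonempty.

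Different words have different sets of events. For each $ye\in\mathcal B$, let $W$ be the set of events of $y$, and put $W\vdash Z$ for all $Z\subseteq W\cup\{e\}$. The transitions of this RCES are exactly these $W\mapsto W\cup\{e\}$. So its set of step sequences is $\mathcal B$.

Suppose that a DCES realizes $\mathcal B$, and fix $v$. At the end of $\nu_v$, some pair $(c,t)$ is present such that $c$ has not occurred. It was absent right after the marker, where $t$ was enabled. So its last modifier in $\nu_v$ is an adder. If this were some $x_u$, then $c$ would have to occur before $x_u$ in the runs of both $\alpha_u$ and $\gamma_u$, because $t$ is enabled at their ends. But these runs share only $x_u$. Hence the last modifier is $a_v$, and no $x_u$ with $u$ adjacent to $v$ drops $(c,t)$. In the same way, $\beta_v$ and $\beta'_v$ force $c\in\{c_1,c_2,c_3\}$. Then $\alpha_v$ shows that $x_v$ drops $(c,t)$. Giving $v$ the color $c$ therefore yields a proper coloring.

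Conversely, let $\chi$ be a proper coloring with values $c_1,c_2,c_3$. Let $a_v$ add and $x_v$ drop the initially absent pair $(\chi(v),t)$. Along every branch, $t$ is then enabled exactly as prescribed. The other events are controlled as follows.
\begin{itemize}
\item The event $t$ disables all other events of $\mathcal B$, and the markers disable each other.
\item Each $c_i$, $a_v$ and $x_v$ has the set of all markers as a clause. It is disabled by the markers of the branches that do not contain it.
\item For consecutive letters $e'e$ of a branch, its marker adds and $e'$ drops an initially absent pair $(g,e)$, with $g$ fresh and impossible.
\item For any two events of $\mathcal B$, one adds and the other drops a pair of two fresh impossible events. By (D3), all steps are then singletons.
\end{itemize}
This DCES realizes $\mathcal B$.
\end{proof}

\begin{thm}
Given the list of step sequences of a finite RCES, it is NP-complete to decide whether some unlabeled DCES has the same step sequences.
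\end{thm}

\begin{proof}
Combine Lemmata~\ref{lem:np} and~\ref{lem:hard}.
\end{proof}

\section{Conclusions}

We have strengthened the comparison of \cite{AKPN} in four ways.
\begin{enumerate}
\item Translating DCESs into RCESs costs $\Theta(n^2)$ events under all four equivalences.
\item The converse has exponential growth rate exactly $2^{1/3}$, $3^{1/3}$ or $2$, depending on the equivalence.
\item The advantage of DCESs over EBESs and DESs is at least exponential under step bisimilarity.
\item Recognizing the explicitly listed behaviors common to DCESs and RCESs is NP-complete.
\end{enumerate}
The polynomial factors in (2) remain undetermined, and we do not claim that the bound of Theorem~\ref{thm:bundle} is optimal.

\begin{thebibliography}{99}
\bibitem{AKPN} Y.~Arbach, D.~S.~Karcher, K.~Peters, and U.~Nestmann. Dynamic causality in event structures. \emph{Logical Methods in Computer Science}, 14(1:17), 2018.
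\bibitem{ABG} A.~Armas-Cervantes, P.~Baldan, and L.~Garc\'ia-Ba\~nuelos. Reduction of event structures under history preserving bisimulation. arXiv:1403.7181, 2014.
\bibitem{BR} P.~Baldan and A.~Raffaet\`a. Minimisation of event structures. arXiv:1907.07042, 2019.
\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.
\bibitem{Bir} J.-C.~Birget. Intersection and union of regular languages and state complexity. \emph{Information Processing Letters}, 43:185--190, 1992.
\bibitem{vGG} R.~J.~van Glabbeek and U.~Goltz. Refinement of actions and equivalence notions for concurrent systems. \emph{Acta Informatica}, 37:229--327, 2001.
\bibitem{vGP} R.~J.~van Glabbeek and G.~D.~Plotkin. Event structures for resolvable conflict. In \emph{Proc. MFCS}, 2004.
\bibitem{KN} D.~S.~Karcher and U.~Nestmann. Higher-order dynamics in event structures. In \emph{Proc. ICTAC}, 2015.
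\bibitem{Pin} G.~M.~Pinna. Representing dependencies in event structures. \emph{Logical Methods in Computer Science}, 16(2:3), 2020.
\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, vol.~II, pages 939--945, 1978.
\bibitem{Sha} C.~E.~Shannon. The synthesis of two-terminal switching circuits. \emph{Bell System Technical Journal}, 28:59--98, 1949.
\bibitem{TR} R.~Tredup and C.~Rosenke. Towards completely characterizing the complexity of Boolean nets synthesis. arXiv:1806.03703, 2018.
\end{thebibliography}

\appendix

\section{Steps in DCESs}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
(1) Each of (D1)--(D3) is inherited by subsets of the step.

(2) Only (D1) refers to $P$, and it can fail only at a pair $(c,t)$ with $c,t\notin X$. The update of $P$ treats each pair separately.

(3) Let $q=(X,P)$. Conditions (D2) and (D3) for $T$ at $qS$ follow from those for $S\cup T$ at $q$. For (D1), let $t\in T$ and $c\notin X\cup S$. The pair $(c,t)$ is absent at $q$ by (D1), and has no adder in $S$ by (D2). So it is absent at $qS$.

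For similarity, let $c,t\notin X\cup S\cup T$. By (D3), $S\cup T$ does not contain both an adder and a dropper of $(c,t)$. In both resulting states, the pair is therefore present if $S\cup T$ contains an adder, absent if it contains a dropper, and unchanged otherwise.
\end{proof}

\section{Distributing a Step}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
Let $d=\lceil\sqrt n\,\rceil$ and $b=\lceil2^{n/(2d)}\rceil$. As $b^{2d}\ge2^n$, we can assign distinct pairs $(x_S,y_S)$ of vectors in $\{0,\dots,b-1\}^d$ to the sets $S\subseteq V$. With the Euclidean norm, put
\[
\sh_r(S)=\bigl(x_S+r\,y_S,\ \|y_S\|^2\bigr).
\]
These values lie in a set $\Sigma$ of size at most $((n+1)b)^d\cdot db^2=2^{n/2+O(\sqrt n\log n)}$.

Let $r<r'<r''$ be in $I$. Write $w_r$ for the first component of $z_r$, and $(x_{rr'},y_{rr'})$ for the pair assigned to $S_{rr'}$. Then $w_{r'}-w_r=(r'-r)\,y_{rr'}$, and likewise for the other two pairs of indices. Hence
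\[
(r''-r)\,y_{rr''}=(r'-r)\,y_{rr'}+(r''-r')\,y_{r'r''}.
\]
The three $y$-vectors have the same norm, because any two of the index pairs share an index. One of them is a proper convex combination of the other two, so all three are equal. The three $x$-vectors are then equal as well, again by the shared indices. Thus $S_{rr'}=S_{r'r''}=S_{rr''}$.

So index pairs that intersect have the same set. Any two disjoint index pairs both intersect a third, and hence all the sets coincide.
\end{proof}

\end{document}
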